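\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.00in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{as}{Assumption}

\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title{Welfare ordering of voting weights: a proof by rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Kikuchi's theorem that, in a committee representing many groups, stochastic dominance of social welfare ranks weight allocations by the cosine between weights and populations. We realize the limiting welfare of all allocations at once as $|Z|\sign(U-\theta)$, where $Z$ is standard normal, $U$ is uniform on $(0,\pi)$, and only the angle $\theta$ depends on the allocation. Both directions of the theorem are read off from this formula. The proof needs neither the skew normal distribution nor any derivative of a distribution function, and it does not quote a central limit theorem.
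\end{abstract}

\section{Introduction}

Why should a single cosine decide which of two allocations of voting weights is better for society? Proportional weights are known to be optimal in certain models of two-stage voting (\citealt{BarberaJackson2006} and \citealt{BeisbartBovens2007}). \citet[Theorem 1]{Kikuchi2022} goes further and compares arbitrary allocations. He shows that, in the limit of many groups, one allocation yields stochastically larger welfare than another exactly when its weight vector makes a smaller angle with the population vector. This paper proves that theorem by a shorter route.

The idea is that the weights affect only the sign of welfare. Its absolute value is the margin of the popular vote, and it is negative when the committee overrules that vote. So it is enough to arrange that the events of overruling are nested. In the limit, the popular margin and the committee margin are the projections of one Gaussian point in the plane on two directions. They differ in sign when the point falls in a double wedge, whose opening is the angle between the directions. If we fix the first direction and rotate the second away from it, the wedge grows. Welfare then weakly falls at every sample point, and becomes negative with strictly larger probability.

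Section \ref{sec:result} contains the whole proof (Theorem \ref{thm:main}), including the existence of the limiting distribution. The later sections are not needed for it. They recover the limits of three welfare indices (Corollary \ref{cor:mean}) and treat allocations that the original proof does not reach (Theorem \ref{thm:all}).

\bigskip
\noindent
{\bf Relation to the literature.}
The only earlier proof that we know of is that of \citet{Kikuchi2022}. It obtains joint normality of the two margins from the Cram\'er--Wold device and Lindeberg's theorem. It then conditions on the decision, and identifies the limit of welfare as skew normal through a result of \citet{AzzaliniDallaValle1996}. Finally, it differentiates the skew normal distribution function in its parameter, and signs the derivative by means of a truncated normal mean. This last step could be replaced by the comparison of densities in \citet[Section 3.1]{AzzaliniRegoli2012}, which also exploits the fixed law of the absolute value. The density would still have to be identified first.

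We keep Kikuchi's starting point, the normal approximation, and prove it with one estimate on a product of cosines. The conditioning, the density and the derivative are all replaced by the subtraction formula for the sine. The argument also covers proportional representation with proportional weights, where the skew normal parameter is infinite.

The ingredients are classical. The product estimate is the textbook proof of the central limit theorem \citep[Section 27]{Billingsley1995}, which becomes very short for bounded symmetric summands. The wedge comes from the usual geometric proof of the formula of \citet{Sheppard1899} for the probability that two correlated normal variables differ in sign; see \citet{ODonnell2014} for the use of that formula in voting. Generating a skew normal variable by changing the sign of a normal one is also standard \citep{AzzaliniCapitanio2014}, and \citet{KikuchiKoriyama2023} express limiting expected payoffs in weighted voting through a correlation. Our contribution is to use one Gaussian point for all allocations, so that the wedge argument yields the entire stochastic ordering.

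\section{Model}
\label{sec:model}

The model and the notation are those of \citet{Kikuchi2022}. Sums and products run over $i=1,\dots,n$ unless indicated otherwise.

\bigskip
\noindent
{\bf Social decision.}
There are $n$ groups, with populations $s_i\in[0,\bar s]$. A \textit{weight allocation} is a Borel function $a:[0,\bar s]\to[0,\bar a]$; it gives group $i$ the weight $a_i=a(s_i)$. In a vote between alternatives $+1$ and $-1$, group $i$ records a margin $X_i\in[-1,1]$ in favor of $+1$ and casts the net weight $a_ir(X_i)$. The rule $r:[-1,1]\to[-1,1]$ is odd and nondecreasing. The popular margin and the committee margin are
\[
S=\sum s_iX_i,\qquad T=\sum a_ir(X_i).
\]
The decision $D\in\{-1,+1\}$ is the sign of $T$, and an independent fair coin settles the case $T=0$.

\bigskip
\noindent
{\bf Random preferences.}
Allocations are evaluated before the margins are known.

\begin{as}
\label{as:x}
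The margins $X_1,X_2,\dots$ are independent copies of a random variable that is symmetric about $0$, and $r(X_1)$ is not almost surely zero.\footnote{Kikuchi requires $X_1$ to be nondegenerate and $r$ to be nonzero, and infers that the correlation $\rho$ below is positive. For this, ``nonzero'' must be understood with respect to the law of $X_1$, as here. Otherwise every committee vote is tied and the weights play no role.}
\end{as}

We have $xr(x)\geq0$, with strict inequality whenever $r(x)\neq0$. Hence
\[
\rho=\operatorname{Corr}(X_1,r(X_1))\in(0,1].
\]
The variances of $S$ and $T$ are $\sigma^2=\E[X_1^2]\sum s_i^2$ and $\tau^2=\E[r(X_1)^2]\sum a_i^2$.

\bigskip
\noindent
{\bf Welfare and proportionality.}
\textit{Social welfare} and \textit{cosine proportionality} are, respectively,
\[
W=\frac{DS}{\sigma},\qquad
c(a)=\frac{\sum s_ia_i}{\sqrt{\sum s_i^2\sum a_i^2}}\in[0,1],
\]
with $c(a)=0$ if the denominator vanishes. By independence across groups, the correlation of $S$ and $T$ is $\rho c(a)$.

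\bigskip
\noindent
{\bf Large number of groups.}
We fix a sequence $s_1,s_2,\dots$ and let $n\to\infty$.

\begin{as}
\label{as:s}
The empirical distribution of $s_1,\dots,s_n$ has a weak limit $\Psi^\ast$ other than the point mass at $0$.
\end{as}

In particular $n^{-1}\sum s_i^2\to\int s^2d\Psi^\ast>0$. Kikuchi considers allocations that are not almost everywhere zero, and passes from averages to integrals for them too:
\begin{equation}
\label{eq:averages}
\frac1n\sum s_ia_i\to\int sa(s)\,d\Psi^\ast(s),\qquad
\frac1n\sum a_i^2\to\int a(s)^2d\Psi^\ast(s)>0.
\end{equation}
The passage is automatic if $a$ is continuous $\Psi^\ast$-almost everywhere. We follow this convention until Section \ref{sec:all}, which removes it. All that we use of Assumption \ref{as:s} and \eqref{eq:averages} is that $\sigma,\tau\to\infty$ and that $c(a)$ converges, facts on which the original proof also relies. The limit $c^\ast(a)=\lim c(a)$ is the \textit{asymptotic cosine proportionality}.

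Let $H_a^\ast$ be the distribution function of the limit in law of $W$ under $a$; Lemma \ref{lem:limit} shows that this limit exists. The \textit{asymptotic stochastic welfare order} puts $a\succsim^\ast b$ if $H_a^\ast(x)\leq H_b^\ast(x)$ for every real $x$.

\section{Asymptotic equivalence theorem}
\label{sec:result}

\begin{theorem}[\citealt{Kikuchi2022}]
\label{thm:main}
Any two weight allocations $a$ and $b$ satisfy
\[
a\succsim^\ast b\iff c^\ast(a)\geq c^\ast(b).
\]
\end{theorem}

The proof rests on two lemmas. Fix independent standard normal variables $Y$ and $Z$, the same for all allocations. For $\theta\in[0,\pi/2]$, put
\[
Z_\theta=Z\cos\theta-Y\sin\theta,\qquad W_\theta=Z\sign Z_\theta.
\]
To an allocation $a$ we attach the angle $\theta_a=\arccos(\rho c^\ast(a))\in[0,\pi/2]$.

\begin{lem}
\label{lem:limit}
Under allocation $a$, welfare $W$ converges in law to $W_{\theta_a}$.
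\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Fix real numbers $\xi,\eta$ and let $V_i=\xi s_iX_i/\sigma+\eta a_ir(X_i)/\tau$. These variables are independent and symmetric, so the characteristic function of $(S/\sigma,T/\tau)$ at $(\xi,\eta)$ is $\prod\E\cos V_i$. They are bounded by $\epsilon=|\xi|\bar s/\sigma+|\eta|\bar a/\tau\to0$, and their variances $q_i$ satisfy
\[
\sum q_i=\xi^2+2\xi\eta\rho c(a)+\eta^2\to\operatorname{Var}(\xi Z+\eta Z_{\theta_a}).
\]
Since $q_i^2\leq\E V_i^4\leq\epsilon^2q_i$, Taylor's formula places both $\E\cos V_i$ and $e^{-q_i/2}$ between $1-q_i/2$ and $1-q_i/2+\epsilon^2q_i$. Both lie in $[-1,1]$, so exchanging one factor at a time gives
\begin{equation}
\label{eq:product}
\Bigl|\prod\E\cos V_i-e^{-\sum q_i/2}\Bigr|\leq\epsilon^2\sum q_i\to0.
\end{equation}
By the continuity theorem, $(S/\sigma,T/\tau)\to(Z,Z_{\theta_a})$ in law. As $Z_{\theta_a}\neq0$ almost surely, the mapping theorem shows that $(S/\sigma)\sign T\to W_{\theta_a}$ in law and that $\Prob\{T=0\}\to0$.\footnote{The continuity theorem says that random vectors converge in law to a random vector $G$ if their characteristic functions converge pointwise to that of $G$. The mapping theorem says that this convergence is preserved by any Borel function that is almost surely continuous at $G$. See \citet[Section 29]{Billingsley1995}. Here the functions are $(x,t)\mapsto x\sign t$ and $(x,t)\mapsto\mathbf 1_{\{t=0\}}$.} Outside the event $\{T=0\}$ we have $W=(S/\sigma)\sign T$, and the lemma follows.
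\end{proof}

\begin{lem}
\label{lem:angle}
There is a random variable $U$, uniform on $(0,\pi)$, such that almost surely
\[
W_\theta=|Z|\sign(U-\theta)\quad\text{for all }\theta\in[0,\pi/2].
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:angle}]
Replacing $(Y,Z)$ by $(-Y,-Z)$ does not change $W_\theta$. Write whichever of these two points lies in the upper half-plane as $(R\cos U,R\sin U)$, with $R>0$ and $0<U<\pi$. The angle $U$ is uniform because the law of $(Y,Z)$ is rotation invariant. Since $|U-\theta|<\pi$,
\[
W_\theta=R\sin U\,\sign\bigl(R\sin(U-\theta)\bigr)=|Z|\sign(U-\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\rho>0$, the inequality $c^\ast(a)\geq c^\ast(b)$ means that $\theta_a\leq\theta_b$. If it holds, then $W_{\theta_a}\geq W_{\theta_b}$ almost surely by Lemma \ref{lem:angle}, and so $a\succsim^\ast b$ by Lemma \ref{lem:limit}. Conversely, if $a\succsim^\ast b$, the two lemmas give $\theta_a/\pi=H_a^\ast(0)\leq H_b^\ast(0)=\theta_b/\pi$.
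\end{proof}

\section{Expectation-form objective functions}

The same representation evaluates the three indices of \citet[Corollary 2]{Kikuchi2022}, without skew normal moments or tables of integrals. They are expected welfare $u(a)=\E W$, the normalized mean majority deficit $\delta(a)=\E(|W|-W)/2$ \citep{FelsenthalMachover1999}, and the probability of inversion $p(a)=\Prob\{W<0\}$.

\begin{cor}
\label{cor:mean}
With $\cos\theta_a=\rho c^\ast(a)$,
\[
u(a)\to\sqrt{\frac2\pi}\cos\theta_a,\qquad
\delta(a)\to\frac{1-\cos\theta_a}{\sqrt{2\pi}},\qquad
p(a)\to\frac{\theta_a}{\pi}.
\]
\end{cor}

\begin{proof}
Since $\E W^2=1$, the variables $W$ are uniformly integrable. Thus $\E W\to\E W_{\theta_a}$ and $\E|W|\to\E|Z|=\sqrt{2/\pi}$. The radius $R$ is independent of $U$ and has mean $\sqrt{\pi/2}$, so
\[
\E W_\theta=\frac{\E R}{\pi}\left(\int_\theta^\pi\sin t\,dt-\int_0^\theta\sin t\,dt\right)=\sqrt{\frac2\pi}\cos\theta.
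\]
This gives the first two limits. The third holds because $W_\theta$ has no atom at $0$ and $\Prob\{W_\theta<0\}=\theta/\pi$.
\end{proof}

\section{Extensions}

\subsection{Arbitrary measurable allocations}
\label{sec:all}

For an allocation that is merely Borel, \eqref{eq:averages} can fail, and $\tau$ can even remain bounded. The equivalence survives: the two orders are always defined on the same allocations, and they agree there.

\begin{theorem}
\label{thm:all}
Let Assumptions \ref{as:x} and \ref{as:s} hold, and let $a$ be any weight allocation, not necessarily satisfying \eqref{eq:averages}. Then $W$ converges in law if and only if $c^\ast(a)=\lim c(a)$ exists, in which case the limit is $W_{\theta_a}$. Consequently, the equivalence in Theorem \ref{thm:main} holds whenever either of its sides is defined.
\end{theorem}

\begin{proof}
Suppose first that $\sum_{i=1}^\infty a_i^2=\infty$. The proof of Lemma \ref{lem:limit} applies along any subsequence on which $c(a)$ converges, and different limits of $c(a)$ give different laws by Lemma \ref{lem:angle}. So $W$ converges in law exactly when the bounded sequence $c(a)$ has a single limit point.

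Suppose now that $\sum_{i=1}^\infty a_i^2<\infty$. We show that $c(a)\to0$ and that $W$ converges to $N(0,1)$, which is the law of $W_{\pi/2}=-Z\sign Y$. Choose $k=k(n)\leq n$ with $k\to\infty$ and $k/\sigma\to0$. The Cauchy--Schwarz inequality, applied to the terms with $i>k$, gives
\[
\frac{\sum s_ia_i}{\sqrt{\sum s_i^2}}\leq\frac{k\bar s\bar a}{\sigma}+\Bigl(\sum_{i>k}a_i^2\Bigr)^{1/2}\to0.
\]
As $\sum a_i^2$ is nondecreasing in $n$, it follows that $c(a)\to0$.

Let $D^n$ be the decision with $n$ groups, using the same coin for every $n$. We claim that $D^n$ is almost surely eventually constant. This is clear if only finitely many $a_i$ are positive, so assume otherwise. A series of independent centered variables with summable variances converges almost surely \citep[Theorem 22.6]{Billingsley1995}. Thus $T$ has an almost sure limit $T^\infty$, and it suffices to show that $\Prob\{T^\infty=0\}=0$.

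Condition on the magnitudes $a_i|r(X_i)|$. They tend to $0$, and almost surely infinitely many are positive. The signs of the nonzero terms remain independent and fair. For any $m$, select $m$ positive magnitudes, each less than half the preceding one. Their $2^m$ signed sums are distinct. So, whatever the other signs are, at most one choice of these $m$ signs makes $T^\infty=0$. Hence $\Prob\{T^\infty=0\}\leq2^{-m}$ for all $m$, which proves the claim.

Finally, let $S'=\sum_{k<i\leq n}s_iX_i$. We have $\Prob\{D^n\neq D^k\}\to0$ and $|S-S'|/\sigma\leq k\bar s/\sigma\to0$, so $W-D^kS'/\sigma\to0$ in probability. The variable $S'$ is symmetric and independent of $D^k$, so $D^kS'$ has the law of $S'$. Therefore $W$ has the same limit in law as $S/\sigma$. This limit is $N(0,1)$, by \eqref{eq:product} with the terms in $\eta$ omitted.

The last sentence of the theorem now follows as in the proof of Theorem \ref{thm:main}.
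\end{proof}

In this generality $c^\ast$ must keep its definition as a limit, and cannot be replaced by the corresponding ratio of integrals. For example, let $(s_i)$ be equidistributed in $[0,1]$ and let $a(s)=s$. Let $b$ equal $1$ on the countable set $\{s_1,s_2,\dots\}$ and agree with $a$ elsewhere. Integrals with respect to $\Psi^\ast$ do not distinguish $a$ from $b$. Yet $c(a)\to1$ and $c(b)\to\sqrt3/2$, so $b$ is strictly worse.

\subsection{Independent preferences}

\citet[Theorem 2]{Kikuchi2022} also treats preferences that are independent within groups. There $S=\sum\sqrt{s_i}N_i$, where $s_i>0$ and the $N_i$ are independent standard normal variables, and $\sigma$ and $\tau$ again denote the standard deviations of $S$ and $T$. The proof above covers both of his cases.

Under winner-take-all, $T=\sum a_i\sign N_i$. The corresponding summands $V_i$ are symmetric but unbounded. The same Taylor estimate gives \eqref{eq:product} with the error $\sum\E V_i^4$, which is $O(1/n)$ under Assumption \ref{as:s} and \eqref{eq:averages}. Allocations are therefore ranked by the limit, assumed to exist, of
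\[
\operatorname{Corr}(S,T)=\sqrt{\frac2\pi}\,\frac{\sum\sqrt{s_i}\,a_i}{\sqrt{\sum s_i\sum a_i^2}}.
\]
Under proportional representation, $T=\sum a_iN_i/\sqrt{s_i}$. If the weights are not all zero, $(S/\sigma,T/\tau)$ has exactly the law of $(Z,Z_\theta)$, where
\[
\cos\theta=\frac{\sum a_i}{\sqrt{\sum s_i\sum a_i^2/s_i}}.
\]
Lemma \ref{lem:angle} alone then shows that this index represents stochastic dominance of welfare for every $n$.

\end{document}
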